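\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remarks}{Remarks}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\HCM}{\mathrm{HCM}}
\newcommand{\GGC}{\mathrm{GGC}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A short proof that hyperbolically monotone scale mixtures of
gamma distributions are generalized gamma convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}
\begin{abstract}
Multiplying or dividing a Gamma$(k)$ random variable by an independent
one whose density is hyperbolically monotone of order $k$ produces a
generalized gamma convolution ($\GGC$). This was shown by Behme and
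Bondesson for integers $k$ and by Sj\"odin for all $k>0$. We give a
simpler proof, valid for all $k>0$. The earlier proofs establish that
an auxiliary integral is completely monotone and then invoke
Bondesson's characterization of $\GGC$s by hyperbolic complete
monotonicity. Here neither step is needed. Only the sign of the
imaginary part of one integral is required, and it can be read off
after one substitution and an application of Cauchy's theorem.
\end{abstract}

\section{Introduction}\label{secintro}

The generalized gamma convolutions ($\GGC$s) form the smallest class of
distributions on $[0,\infty)$ that contains the gamma distributions and
is closed under convolution and weak limits. They go back to Thorin's
work on infinite divisibility \cite{Thorin}. Their theory was developed
by Bondesson \cite{LB92}, who also studied the densities that are
hyperbolically monotone of order $k$ ($\HM_k$), see \cite{LB97}.

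Behme and Bondesson \cite[Theorem 1]{BB} connected the two notions. For
an integer $k\ge1$ and independent random variables (rvs)
$Y\sim\mathrm{Gamma}(k,1)$ and $X\sim\HM_k$, they proved that
$Y\cdot X$ and $Y/X$ have $\GGC$ distributions. The case $k=1$ is due
to Roynette et al.\ \cite{RVY}. The proof in \cite{BB} rests on
Bondesson's theorem \cite[Theorem 6.1.1]{LB92} that the $\GGC$s are
the distributions with a hyperbolically completely monotone ($\HCM$)
Laplace transform (LT). This reduces the problem to the complete
monotonicity of a certain integral $J_k$, which is then obtained from a
generating function and an asymptotic argument.

The simplest earlier proof that we know of is that of Sj\"odin
\cite{Sjodin}, which covers all real $k>0$. It keeps the $\HCM$ theorem
and the reduction to $J_k$. Three successive substitutions bring $J_k$
to a form containing the square root of a quadratic polynomial. One
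then uses that this root has a completely monotone derivative, together
with the composition rule for completely monotone functions.

The proof below dispenses with complete monotonicity, and with the
$\HCM$ theorem, altogether. The LT $\phi$ of $Y/X$ is visibly
holomorphic off the negative axis, so it is enough to check the single
inequality $\im(\phi'(s)\overline{\phi(s)})>0$ in the upper half-plane.
The new observation is that the integral governing this sign can be
taken along a circular arc on which all its factors but one are
positive, while the remaining factor stays in a half-plane. From
\cite{BB} we keep the opening move, a hyperbolic substitution followed
by the integral representation of multiply monotone functions.

Section~\ref{secbackground} collects the definitions and the two
classical integral representations that we use.
Section~\ref{secmain} contains the theorem and its proof.
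Section~\ref{secfinal} explains the choice of the arc and relates the
calculation to those in \cite{BB} and \cite{Sjodin}.

\section{Background}\label{secbackground}

Nothing in this section is new. Throughout, powers of complex numbers
are principal values.

\subsection{Hyperbolic monotonicity}

For a probability density function (pdf) $f$ on $(0,\infty)$ and
$u>0$, the product $f(uv)f(u/v)$ depends on $v>0$ only through
$w=v+v^{-1}$. We denote it by $h_u(w)$.

\begin{definition}
Let $k\ge1$ be an integer. The pdf $f$ is $\HM_k$ if, for every $u>0$,
the functions $(-1)^jh_u^{(j)}$, $0\le j\le k-1$, are nonnegative and
non-increasing on $(2,\infty)$. (The last derivative may be
one-sided.) We write $X\sim\HM_k$ if $X$ has such a pdf.
\end{definition}

By Williamson's representation of multiply monotone functions
\cite{Williamson}, there are then a constant $c_u\ge0$ and a
nonnegative measure $H_u$ on $(2,\infty)$ such that
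\begin{equation}\label{repr}
h_u(w)=c_u+\int_{(w,\infty)}(\lambda-w)^{k-1}H_u(d\lambda)
\quad\text{for almost all } w>2 .
\end{equation}
This is just Taylor's formula at infinity. Put $c_u=h_u(\infty)$ and
$(k-1)!\,H_u=(-1)^k\,dh_u^{(k-1)}$, and integrate $k$ times from $w$ to
$\infty$. The derivatives of orders $1,\dots,k-1$ give no boundary
terms, since they are monotone and integrable at infinity. For
non-integer $k>0$ we follow \cite{BB,Sjodin} and take \eqref{repr}, for
every $u>0$, as the definition of $\HM_k$.

The pdf $\tilde f(x)=x^{-2}f(1/x)$ of $1/X$ satisfies
$\tilde f(uv)\tilde f(u/v)=u^{-4}h_{1/u}(w)$. Hence $X\sim\HM_k$
implies $1/X\sim\HM_k$.

\subsection{Generalized gamma convolutions}

\begin{definition}
A probability distribution on $[0,\infty)$ is a $\GGC$ if its LT
satisfies
\begin{equation}\label{ggc}
-\log\phi(s)=as+\int_{(0,\infty)}\log(1+s/t)\,U(dt),\qquad s>0,
\end{equation}
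with $a\ge0$ and a nonnegative measure $U$ for which the integral is
finite.
\end{definition}

We use the classical representation of Stieltjes functions (see
\cite[Theorem 3.2]{Berg} or \cite[Chapter 7]{SSV}). \emph{If $g$ is
holomorphic on $\CC\setminus(-\infty,0]$, nonnegative on $(0,\infty)$,
and $\im g(s)\le0$ for $\im s>0$, then}
\begin{equation}\label{stieltjes}
g(s)=a+\int_{[0,\infty)}\frac{U(dt)}{t+s}
\end{equation}
\emph{for some $a\ge0$ and some nonnegative measure $U$.} It gives the
following well-known test (cf.\ \cite[Section 3.1]{LB92}).

\begin{proposition}\label{test}
Suppose that the LT $\phi$ of a probability distribution on
$[0,\infty)$ extends holomorphically to $\CC\setminus(-\infty,0]$ and
that $\im(\phi'(s)\overline{\phi(s)})>0$ for $\im s>0$. Then the
distribution is a $\GGC$.
\end{proposition}

\begin{proof}
The strict inequality and the relation
$\phi(\bar s)=\overline{\phi(s)}$ exclude non-real zeros of $\phi$. On
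$(0,\infty)$ we have $\phi>0$ and $\phi'\le0$. So
$g=-\phi'/\phi=-\phi'\overline{\phi}/|\phi|^2$ has the form
\eqref{stieltjes}. Integrate over $(0,s)$ and use $\phi(0+)=1$. As the
result is finite, $U(\{0\})=0$, and \eqref{ggc} follows.
\end{proof}

\section{Main result}\label{secmain}

We first state the theorem and then prove it in
Section~\ref{secproof}.

\subsection{Formulation of the main result and comments}

\begin{theorem}[\cite{BB} for integers $k$, \cite{Sjodin} in general]
\label{main}
For any $k>0$ and independent rvs $Y\sim\mathrm{Gamma}(k,1)$ and
$X\sim\HM_k$, the distributions of $Y\cdot X$ and $Y/X$ are $\GGC$s.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item No additional smoothness, support or moment condition is imposed
on $X$. The scale parameter of $Y$ is immaterial.
\item The test in Proposition~\ref{test} has a long history. In
particular, a complex characterization of this kind lies behind
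Bondesson's result \cite[Theorem 4.2.1]{LB92} on exponential rvs
divided by rvs with a logconcave pdf. What is new here is the way the
test is verified, in Lemma~\ref{sign}.
\end{enumerate}
\end{remarks}

Smaller shape parameters, treated in \cite[Corollary 1]{BB} and
\cite{Sjodin}, are covered as well.

\begin{corollary}
Theorem~\ref{main} also holds for $Y\sim\mathrm{Gamma}(j,1)$ with
$0<j<k$.
\end{corollary}

\begin{proof}
As noted in \cite[Section 5]{BB}, $(\lambda-w)^{k-1}$ is a positive
constant times
$\int_w^\lambda(\mu-w)^{j-1}(\lambda-\mu)^{k-j-1}d\mu$. Inserting this
in \eqref{repr} shows that $X\sim\HM_j$, so the theorem applies with
$j$ in place of $k$.
\end{proof}

\subsection{Proof of the main result}\label{secproof}

The proof has two parts. We find the sign of one integral, and then
show that $-\phi'\overline\phi$ is a positive mixture of such
integrals.

\begin{lemma}\label{sign}
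Let $k>0$, $0<p<q$ with $pq=1$, and $\im z>0$. Then
$$
I(p,q,z)=\int_p^q
\frac{\big((v-p)(q-v)\big)^{k-1}}{(v+z)^{k+1}(1+\bar zv)^k}\,dv
$$
has negative imaginary part.
\end{lemma}

\begin{proof}
Introduce a new variable $r$ by
$$
\frac1{v+z}=\frac{1-r}{p+z}+\frac{r}{q+z},
$$
that is,
$$
r=\frac{(v-p)(q+z)}{(q-p)(v+z)},\qquad
1-r=\frac{(q-v)(p+z)}{(q-p)(v+z)} .
$$
As $v$ runs from $p$ to $q$, $r$ runs from $0$ to $1$ along a circular
arc $C$. It has no other real points, because $r/(1-r)$ is a positive
multiple of the non-real number $(q+z)/(p+z)$. Logarithmic
differentiation of $r/(1-r)$ gives
\begin{equation}\label{diff}
\frac{dr}{r(1-r)}=\frac{(q-p)\,dv}{(v-p)(q-v)} .
\end{equation}
With the positive constants $\alpha=p|q+z|^2$ and $\beta=q|p+z|^2$, we
also have
\begin{equation}\label{key}
\begin{split}
S(r):=\frac{\alpha}{r}+\frac{\beta}{1-r}
&=(q-p)(v+z)\left(\frac{p(q+\bar z)}{v-p}+\frac{q(p+\bar z)}{q-v}\right)\\
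&=(q-p)^2\,\frac{(v+z)(1+\bar zv)}{(v-p)(q-v)} .
\end{split}
\end{equation}
Therefore
\begin{equation}\label{arc}
I(p,q,z)=(q-p)^{2k-1}\int_C S(r)^{-k}
\left(\frac{1-r}{p+z}+\frac{r}{q+z}\right)\frac{dr}{r(1-r)} .
\end{equation}
If $k$ is an integer, the integrand is rational. Its only possible pole
is the zero of $\alpha(1-r)+\beta r$, which is real and outside
$[0,1]$. By Cauchy's theorem we may replace $C$ by $[0,1]$. For
$0<r<1$ we have $S(r)>0$, and the bracket has negative imaginary part,
since $1/(p+z)$ and $1/(q+z)$ do. This proves the lemma for integers
$k$.

For other $k$ only the branches and the end points need checking. The
numbers $v+z$ and $1+\bar zv$ have arguments in $(0,\pi)$ and
$(-\pi,0)$, respectively, so \eqref{arc} holds with the principal
power. For non-real $r$ we cannot have $S(r)=-c\le0$. Indeed, this
would mean $\alpha+\beta r/(1-r)+cr=0$, whereas the imaginary parts of
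$r/(1-r)$ and $r$ have the same sign. So the integrand is holomorphic
off the rays $(-\infty,0]$ and $[1,\infty)$. It is
$O(|r(1-r)|^{k-1})$ near $0$ and $1$, and $k>0$, so $C$ may again be
replaced by $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $1/X\sim\HM_k$, we need only treat $Y/X$. With $f$ the pdf of
$X$, its LT is
$$
\phi(s)=\int_0^\infty\frac{x^k}{(x+s)^k}\,f(x)\,dx .
$$
This is holomorphic on $\CC\setminus(-\infty,0]$, because $x/(x+s)$ is
bounded in $x>0$, locally uniformly in $s$. Fix $s$ with $\im s>0$.
Then
$$
-\phi'(s)\overline{\phi(s)}=k\int_0^\infty\!\!\int_0^\infty
\frac{x^ky^k}{(x+s)^{k+1}(y+\bar s)^k}\,f(x)f(y)\,dx\,dy ,
$$
and the fraction is bounded. Put $x=uv$ and $y=u/v$, so that
$dx\,dy=2u\,du\,dv/v$, and write $z=s/u$. We get
\begin{equation}\label{G}
-\phi'(s)\overline{\phi(s)}=2k\int_0^\infty G(u)\,du,\qquad
G(u)=\int_0^\infty\frac{f(uv)f(u/v)}{(v+z)^{k+1}(v^{-1}+\bar z)^k}\,
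\frac{dv}{v}.
\end{equation}
By the same substitution, $m(u)=\int_0^\infty f(uv)f(u/v)\,dv/v$
satisfies $\int_0^\infty2u\,m(u)\,du=1$. Thus $m$ is finite almost
everywhere and positive on a set of positive measure. If $m(u)=0$, then
$G(u)=0$.

If $0<m(u)<\infty$, then $c_u=0$ and $H_u\ne0$ in \eqref{repr}. Write
each $\lambda>2$ as $p+q$ with $0<p<q$ and $pq=1$. Then
$\lambda-w=(v-p)(q-v)/v$, which is positive exactly for $p<v<q$. Insert
\eqref{repr} in $G(u)$ and change the order of integration, as we may
since $m(u)<\infty$ and the denominator in \eqref{G} has modulus at
least $(\im z)^{2k+1}$. The result is
$$
G(u)=\int_{(2,\infty)}I(p,q,z)\,H_u(d\lambda).
$$
By Lemma~\ref{sign}, $\im G(u)<0$. Hence \eqref{G} gives
$\im(\phi'(s)\overline{\phi(s)})>0$, and Proposition~\ref{test} shows
that $Y/X\sim\GGC$.
\end{proof}

\section{Final comments}\label{secfinal}

The substitution in Lemma~\ref{sign} has a geometric origin. In the
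$v$-plane, the segment $0\le r\le1$ is an arc of the circle through
$p$, $q$ and $-z$. As $pq=1$, this circle is invariant under the
inversion $v\mapsto1/\bar v$, so it also passes through $-1/\bar z$.
The two zeros and the two poles of the right-hand side of \eqref{key}
thus lie on one circle, and by the inscribed angle theorem its argument
is constant along the arc. The exponents $k-1$ in \eqref{repr} and $-k$
in the gamma LT are matched so that, apart from this function, only
$1/(v+z)$ and the differential \eqref{diff} remain.

The same substitution also shortens the route through the $\HCM$
theorem. The integral whose complete monotonicity in $T=t+t^{-1}$ is
needed in \cite{BB} and \cite{Sjodin} is
$$
J_k=\int_{1/b}^b
\frac{t^k\big((b-v)(v-b^{-1})\big)^{k-1}}{(v+t/a)^k(v+at)^k}\,dv,
\qquad a,t>0,\ b>1 .
$$
Identities \eqref{diff} and \eqref{key} remain true if $z$ and $\bar z$
are replaced by the positive numbers $t/a$ and $1/(at)$, where
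$|q+z|^2$ is read as $(q+z)(q+\bar z)$ and similarly for $|p+z|^2$.
Take $p=1/b$ and $q=b$, and set $A=ab+(ab)^{-1}$ and $B=a/b+b/a$. Then
$\alpha=(T+A)/a$, $\beta=(T+B)/a$, and the substitution is real. It
gives
$$
J_k=(b-b^{-1})^{2k-1}\int_0^1
\frac{\big(r(1-r)\big)^{k-1}}{\big(T+(1-r)A+rB\big)^k}\,dr ,
$$
which is completely monotone in $T$ by inspection. Sj\"odin's
calculation also begins with a real fractional linear substitution,
one that takes $(1/b,b)$ to $(0,\infty)$. The present one moreover
sends a pole of the integrand to infinity, and for that reason no
square root appears.

Sj\"odin \cite[Theorem 2]{Sjodin} further allows $Y$ to be a sum of
independent gamma rvs with different scales and total shape at most
$k$. That extension is not treated here.

\begin{thebibliography}{9}

\bibitem{BB}
A. Behme and L. Bondesson (2017). A class of scale mixtures of
Gamma$(k)$-distributions that are generalized gamma convolutions.
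\emph{Bernoulli} \textbf{23}, 773--787. arXiv:1507.04017.

\bibitem{Berg}
C. Berg (2008). Stieltjes--Pick--Bernstein--Schoenberg and their
connection to complete monotonicity. In J. Mateu and E. Porcu (eds.),
\emph{Positive Definite Functions: From Schoenberg to Space-Time
Challenges}. Universitat Jaume I, Castell\'on.

\bibitem{LB92}
L. Bondesson (1992). \emph{Generalized Gamma Convolutions and Related
Classes of Distributions and Densities}. Lecture Notes in Statistics
\textbf{76}. Springer, New York.

\bibitem{LB97}
L. Bondesson (1997). On hyperbolically monotone densities. In N. L.
Johnson and N. Balakrishnan (eds.), \emph{Advances in the Theory and
Practice of Statistics}, 299--313. Wiley, New York.

\bibitem{RVY}
B. Roynette, P. Vallois and M. Yor (2009). A family of generalized
gamma convoluted variables. \emph{Probab. Math. Statist.} \textbf{29},
181--204.

\bibitem{SSV}
R. L. Schilling, R. Song and Z. Vondra\v{c}ek (2012). \emph{Bernstein
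Functions: Theory and Applications}, 2nd ed. De Gruyter, Berlin.

\bibitem{Sjodin}
T. Sj\"odin (2021). On mixtures of gamma distributions, distributions
with hyperbolically monotone densities and generalized gamma
convolutions (GGC). \emph{Probab. Math. Statist.} \textbf{41}.
Cited here in the version arXiv:1806.03926.

\bibitem{Thorin}
O. Thorin (1977). On the infinite divisibility of the lognormal
distribution. \emph{Scand. Actuar. J.} \textbf{1977}, 121--148.

\bibitem{Williamson}
R. E. Williamson (1956). Multiply monotone functions and their Laplace
transforms. \emph{Duke Math. J.} \textbf{23}, 189--207.

\end{thebibliography}
\end{document}
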